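\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title{Higher Bruhat orders of supersolvable arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct higher Bruhat orders, in all dimensions, for every real supersolvable hyperplane arrangement. We extend to them the theorems of Manin--Schechtman, Ziegler, Kapranov--Voevodsky and Rambau, and prove the generalized Baues conjecture for the associated projections of zonotopes. The coordinate arrangement gives the classical orders. The reflection arrangement of types $B$ and $C$ gives a complete hierarchy starting from the weak order.
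\end{abstract}

\section{Introduction}

The higher Bruhat orders $B(n,k)$ of Manin and Schechtman~\cite{MS} form a tower of posets that starts from the weak order on the symmetric group. Each member is graded and has a least and a greatest element. Its maximal chains, up to a simple equivalence, are the elements of the next member. Ziegler~\cite{Z} described these elements by a local condition on inversion sets, and Kapranov and Voevodsky~\cite{KV} interpreted them as cubillages of cyclic zonotopes.

Do other weak orders carry such a tower? In type $B$, Shelley-Abrahamson and Vijaykumar~\cite{SV} proved the Manin--Schechtman theorem for the weak order and for the commutation classes of reduced words. Wellman's report~\cite{W} proposes a framework for Weyl groups and an explicit type $B$ order extending theirs. Danilov, Karzanov and Koshevoy~\cite{DKK} defined posets of types $B$ and $C$ in all dimensions by means of symmetric cubillages, but obtained the next poset from maximal chains only in odd dimensions. Non-longest and affine permutations are treated in~\cite{H,BCL}. For a supersolvable arrangement, two posets that should begin the tower are known: the poset of regions~\cite{BEZ}, and the poset of galleries of Reiner--Roichman~\cite{RR} and McConville~\cite{McC}.

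We build the whole tower for every real supersolvable arrangement. Let $\Phi\subset\R^n$ be its set of normals, and let $L_k$ be the set of $k$-dimensional subspaces spanned by normals. We define posets $\B(\Phi,k)$, $0\le k<n$, and prove the following.

\begin{itemize}
\item[(i)] For $k\ge1$, the elements of $\B(\Phi,k)$ are the classes of admissible orders on $L_k$. Their inversion sets are characterized by a local condition (Theorem~\ref{t:inv}).
\item[(ii)] $\B(\Phi,k)$ is graded, with a least and a greatest element (Theorem~\ref{t:ext}). Its maximal chains are exactly the admissible orders on $L_{k+1}$ (Theorem~\ref{t:chains}).
\item[(iii)] For $k\ge 1$, the elements of $\B(\Phi,k)$ are the tilings of a certain $k$-dimensional projection of the zonotope of $\Phi$ by its $k$-faces (Theorem~\ref{t:geo}).
\item[(iv)] The poset of all proper subdivisions induced by this projection is homotopy equivalent to $S^{n-k-1}$. The proper part of $\B(\Phi,k)$ is homotopy equivalent to $S^{n-k-2}$ (Theorems~\ref{t:baues} and~\ref{t:sphere}).
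\end{itemize}

The first claim in (iv) is the generalized Baues conjecture for these projections. It was known for $k=1$~\cite{BKS} and for cyclic zonotopes~\cite{SZ}, and it fails for general zonotopal tilings~\cite{Liu}. Our result applies, in every dimension, to the permutohedra of types $A$ and $B$ and to the zonotopes of chordal graphs.

The construction rests on two ideas. First, we replace subsets of $[n]$ by \emph{all} flats, including reducible ones, and we order neighboring flats by their slopes with respect to a lexicographic flag. This is where we depart from~\cite{SV,DKK}. Second, an explicit potential shows that the resulting ``shading'' relations have no cycles, which is false for general polytopes and flags~\cite{LMP}. The potential is modelled on the lexicographic order of the cells of a cube, cf.~\cite{Ste}. Once it is available, we can remove the top layer of hyperplanes and use induction, as in~\cite{MS,Z,RR}.

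Section~\ref{s2} introduces slopes and packets, and Section~\ref{s3} constructs the potential. Claims (i) and (ii) are proved in Sections~\ref{s4} and~\ref{s5}, and claims (iii) and (iv) in Sections~\ref{s6} and~\ref{s7}. Section~\ref{s8} specializes to reflection arrangements. The concluding Section~\ref{s9} goes beyond the supersolvable case. It gives a second Bruhat order on commutation classes for all irreducible finite Coxeter groups except $F_4$, $H_4$ and $E_8$.

\section{Preliminaries. Flats, slopes and packets}\label{s2}

Let $e_1,\ldots,e_n$ be the unit vectors of $\R^n$, and let $E_i$ be the span of the first $i$ of them. The \emph{level} of a nonzero vector is the position of its last nonzero coordinate. Signs are identified with $-1,0,1$.

A \emph{supersolvable system} is a finite spanning set $\Phi\subset\R^n$ of vectors, called \emph{roots}, such that
\begin{itemize}
\item the last nonzero coordinate of each root is $1$;
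\item the difference of two distinct roots of the same level is a multiple of a root.
\end{itemize}
By~\cite[Theorem~4.3]{BEZ}, these are the sets of normals of real central essential supersolvable arrangements, written in a basis adapted to a maximal chain of modular flats. We fix such a $\Phi$.
\medskip

\noindent\textbf{Example 1.} The set $\{e_1,\ldots,e_n\}$ is the \emph{Boolean} system. Adding the vectors $e_j-e_i$, $i<j$, gives type $A_n$. Adding also the vectors $e_j+e_i$ gives type $B_n$, whose arrangement is that of $C_n$ as well.
\medskip

A \emph{flat} is a subspace spanned by roots. Its \emph{rank} is its dimension, and $L_k$ is the set of flats of rank $k$. We write $Y+x$ for $Y+\R x$. The \emph{packet} $P(X)$ of $X\in L_{k+1}$ is the set of flats of rank $k$ contained in $X$. Two flats of rank $k$ are \emph{adjacent} if their intersection is a flat of rank $k-1$. They then lie in exactly one common packet, that of their sum.

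\begin{lemma}\label{l:basis}
Choose one root of a flat $X$ on each level where $X$ has roots. The chosen roots form a basis of $X$. In particular, $X\cap E_i$ is a flat for every $i$.
\end{lemma}

\begin{proof}
The chosen roots are independent. Any other root of $X$ differs from the chosen root of its level by a multiple of a root of $X$ of smaller level. Use induction on the level.
\end{proof}

Such a basis, listed by increasing level, is an \emph{echelon basis}, and its levels are the \emph{levels of $X$}. If $\ell$ is the largest of them, we put $X^-=X\cap E_{\ell-1}$. This is a member of $P(X)$.
\medskip

\noindent\textbf{Slopes.} For $j\ge1$, put $f_j(x)=\sum_i t^{ij}x_i$, where $t$ is a large real number. If $b_1,\ldots,b_k$ is an echelon basis with levels $i_1<\cdots<i_k$, then $f_j(b_r)=t^{ji_r}(1+O(1/t))$. The diagonal term therefore dominates $\det(f_j(b_r))_{j,r\le k}$. We fix $t$ so large that all these determinants are positive. In particular, $f_1,\ldots,f_k$ are coordinates on every flat of rank $k$.

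For $Y\in L_k$ and $x\in\R^n$, let $x^Y$ be the unique vector of $x+Y$ on which $f_1,\ldots,f_k$ vanish, and put
\[
\chi(Y,x)=\sgn f_{k+1}(x^Y).
\]
This is the sign of the determinant of $f_1,\ldots,f_{k+1}$ on an echelon basis of $Y$ followed by $x$. Reordering the vectors gives two rules. If the level $i$ of a root $\alpha$ is not a level of $Y$, then
\begin{equation}\label{e:level}
\chi(Y,\alpha)=(-1)^{\#\{\text{levels of $Y$ greater than $i$}\}}.
\end{equation}
If $x\notin Y$ is a multiple of a root, and the level of a root $\alpha$ exceeds all levels of $Y+x$, then
\begin{equation}\label{e:swap}
\chi(Y+\alpha,x)=-\chi(Y,x).
\end{equation}

For $Y\in L_k$ with $k\ge1$, let $v_Y$ be the vector of $Y$ at which $f_1=\cdots=f_{k-1}=0$ and $f_k=1$. The \emph{slope} of $Y$ is $s(Y)=f_{k+1}(v_Y)$.

Let $Y,Y'\in L_k$ be adjacent, with $V=Y\cap Y'$ and $X=Y+Y'$. Since $v_Y\notin V$, the vector $v_{Y'}-v_Y\in X$ is nonzero, and $f_1,\ldots,f_k$ vanish on it. Hence $s(Y)\ne s(Y')$ and
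\begin{equation}\label{e:diff}
v_{Y'}-v_Y=(s(Y')-s(Y))\,v_X .
\end{equation}
For $x\in Y'\setminus V$ we have $x^V=cv_{Y'}$ with $\sgn c=\chi(V,x)$, and then $x^Y=c(v_{Y'}-v_Y)$. Thus
\begin{equation}\label{e:chi}
\chi(Y,x)=\chi(V,x)\,\sgn(s(Y')-s(Y)).
\end{equation}

We write $Y\prec Y'$ if $Y,Y'$ are adjacent and $s(Y)<s(Y')$. The \emph{standard order} of a packet is the partial order generated by $\prec$ on it. The next lemma computes $\prec$ recursively.

\begin{lemma}\label{l:rule}
\textup{(a)} If $W$ has rank at least $2$, then $W^-\prec X$ for every other $X\in P(W)$.

\textup{(b)} If $Y,Y'\subset E_{\ell-1}$ are adjacent and $\alpha$ is a root of level $\ell$, then $Y\prec Y'$ if and only if $Y+\alpha\prec Y'+\alpha$.

\textup{(c)} Let $Y\subset E_{\ell-1}$ be a flat, and let $\alpha,\alpha'$ be roots of level $\ell$ with $\alpha-\alpha'\notin Y$. Then $Y+\alpha\prec Y+\alpha'$ if and only if $\chi(Y,\alpha-\alpha')=+$.
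\end{lemma}

\begin{proof}
(a) The flat $X$ contains a root $\alpha$ of the top level of $W$, and $X\cap W^-=X^-$. By~\eqref{e:level}, $\chi(W^-,\alpha)=\chi(X^-,\alpha)=+$. Apply~\eqref{e:chi}.

(b) Take a root $x\in Y'\setminus Y$ in~\eqref{e:chi}. By~\eqref{e:swap}, adding $\alpha$ reverses both values of $\chi$.

(c) We have $\chi(Y,\alpha')=+$. So by~\eqref{e:chi}, the sign of $s(Y+\alpha')-s(Y+\alpha)$ is $\chi(Y+\alpha,\alpha')=\chi(Y+\alpha,\alpha'-\alpha)$. By~\eqref{e:swap}, this equals $\chi(Y,\alpha-\alpha')$.
\end{proof}

\begin{lemma}\label{l:greatest}
Let $W$ be a flat and $1\le k<\dim W$. Among the flats of rank $k$ in $W$ there is a \emph{greatest} one, which is reached from any other by a $\prec$-increasing sequence inside $W$. It is not contained in $W^-$, and a sequence starting outside $W^-$ stays outside $W^-$.
\end{lemma}

\begin{proof}
Call a flat $X\subseteq W$ a sink of $W$ if there is no $X'\subseteq W$ with $X\prec X'$. Slopes increase along $\prec$, so it suffices to show that $W$ has only one sink of rank $k$. We use induction on $k$. Rank $0$ is trivial.

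Let $\ell$ be the top level of $W$, and let $X$ be a sink of rank $k$. If $X\subseteq W^-$, then $X=(X+\alpha)^-$ for a root $\alpha\in W$ of level $\ell$, contrary to Lemma~\ref{l:rule}(a). So $X=X^-+\alpha$ for such a root. By Lemma~\ref{l:rule}(b), $X^-$ is a sink of $W^-$, so it is uniquely determined. The distinct flats of the form $X^-+\alpha$ are pairwise adjacent, so only one of them is a sink.

Finally, if $X\not\subseteq W^-$ is adjacent to $X'\subseteq W^-$, then $X'=(X+X')^-\prec X$.
\end{proof}

\section{Consistent sign functions}\label{s3}

Fix $k$ with $0\le k<n$. A \emph{triple} is a set of three pairwise adjacent flats lying in one packet. The following notion extends the signotopes of Felsner and Weil~\cite{FW}.
\medskip

\noindent\textbf{Definition.} A function $u\colon L_{k+1}\to\{+,0,-\}$ is \emph{consistent} if for every triple in $L_{k+1}$ there are $p,q\in\R$ such that $u(X)=\sgn(p+q\,s(X))$ for its three members $X$. A set $U\subseteq L_{k+1}$ is \emph{consistent} if the function equal to $-$ on $U$ and to $+$ elsewhere is consistent.
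\medskip

In other words, on each triple listed by slope, $u$ is identically zero or is monotone with at most one zero. Zeros will describe flips and coarse subdivisions.

\begin{lemma}\label{l:local}
A function $u$ is consistent if and only if the following holds for all $W\in L_{k+2}$ and all $X\prec X'$ in $P(W)\setminus\{W^-\}$, where $\eta=u(W^-)$:
\begin{itemize}
\item if $\eta=0$, then $u(X)=u(X')$;
\item if $\eta\ne0$, then $\eta u(X)\ge\eta u(X')$, and $u(X),u(X')$ are not both zero.
\end{itemize}
In particular, a set $U$ is consistent if and only if it meets every packet $P(W)$, $W\in L_{k+2}$, in an order ideal or an order filter of the standard order.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:rule}(a), $W^-\prec X\prec X'$ is a triple, and the stated condition is the consistency of this triple. It implies that on any triple in $P(W)\setminus\{W^-\}$, the function $u$ is constant or is monotone with at most one zero. If $u$ has no zeros, the condition says that $u$ is monotone on $P(W)$. This gives the last claim.
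\end{proof}

For $Y\in L_k$ and a multiple $x$ of a root, put
\[
\sigma_Y(x)=u(Y+x)\,\chi(Y,x)\quad\text{if }x\notin Y,\qquad \sigma_Y(x)=0\quad\text{if }x\in Y .
\]
A \emph{covector} is the vector of signs taken on $\Phi$ by a linear functional.

\begin{lemma}\label{l:cov}
If $u$ is consistent, then every $\sigma_Y$ is a covector.
\end{lemma}

\begin{proof}
Let $\alpha\ne\beta$ be roots of the same level. We claim that $\sigma_Y$ agrees on $\alpha,\beta,\alpha-\beta$ with the sign of a linear functional. If the three vectors lie in one flat $X\in L_{k+1}$ containing $Y$, take $x\mapsto u(X)f_{k+1}(x^Y)$. Otherwise the three flats $Y+x$ form a triple. Since $x^Y=f_{k+1}(x^Y)\,v_{Y+x}$, we can take $x\mapsto(pf_{k+1}+qf_{k+2})(x^Y)$, with $p,q$ as in the definition.

Consequently, $\sigma_Y(\alpha)>\sigma_Y(\beta)$ implies $\sigma_Y(\alpha-\beta)=+$, and $\sigma_Y(\alpha)=\sigma_Y(\beta)=0$ implies $\sigma_Y(\alpha-\beta)=0$.

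Suppose that a functional $\varphi$ on $E_{i-1}$ has the required signs, and consider the numbers $\varphi(\alpha-e_i)$ for the roots $\alpha$ of level $i$. By the above, they are larger for larger $\sigma_Y(\alpha)$, and those with $\sigma_Y(\alpha)=0$ coincide. So a suitable value of $\varphi(e_i)$ extends $\varphi$ to $E_i$ with the required signs.
\end{proof}

For the rest of this section let $k\ge1$. For adjacent $Y,Y'\in L_k$ put
\[
\eps(Y,Y')=u(Y+Y')\,\sgn(s(Y')-s(Y)),
\]
and put $\eps(Y,Y)=0$. We read the values $+,0,-$ as ``$Y$ is before, tied with, after $Y'$''. The \emph{line} of $V\in L_{k-1}$ is the set of flats of rank $k$ containing $V$. Any two of its members are adjacent.

\begin{prop}\label{p:lines}
A function $u$ is consistent if and only if $\eps$ defines a total preorder on every line.
\end{prop}

\begin{proof}
For $g=pf_{k+1}+qf_{k+2}$ and adjacent $Y,Y'$, formula~\eqref{e:diff} gives
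\begin{equation}\label{e:g}
g(v_{Y'})-g(v_Y)=(s(Y')-s(Y))\,(p+q\,s(Y+Y')).
\end{equation}
Let $u$ be consistent, and take three flats on a line. If they lie in one $X\in L_{k+1}$, then $\eps$ orders them by the values of $u(X)s(Y)$. Otherwise their pairwise sums form a triple, and by~\eqref{e:g}, $\eps$ orders them by the values of $g(v_Y)$ for a suitable $g$. So $\eps$ is transitive.

Conversely, by Lemma~\ref{l:local} it suffices to check a triple $W^-,X,X'$ in $P(W)$. Put $Y=X\cap X'$ and $V=Y^-$. If a flat of the line of $V$ lies in $W$, its vector $v$ lies in the affine plane
\[
A=\{x\in W: f_1(x)=\cdots=f_{k-1}(x)=0,\ f_k(x)=1\},
\]
which has coordinates $f_{k+1},f_{k+2}$. By~\eqref{e:g}, it is enough to find flats on this line such that $W^-,X,X'$ occur among their pairwise sums and their preorder is induced by an affine function on $A$.

If $Y\not\subset W^-$, take $Y$, $X^-$ and $X'^-$. They give three affinely independent points, so any preorder on them is induced by an affine function.

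If $Y\subset W^-$, write $X=Y+\alpha$ and $X'=Y+\alpha'$ with roots $\alpha,\alpha'$ of the top level of $W$. Then $W^-=Y+(\alpha-\alpha')$. Take $Y$ together with $V+\alpha$, $V+\alpha'$ and $V+(\alpha-\alpha')$. The last three flats lie in $X''=V+\alpha+\alpha'$. They give collinear points, ordered by the function $u(X'')f_{k+1}$. The point $v_Y$ is not collinear with them, so this function has an affine extension with any prescribed value at $v_Y$. Choose the value according to the position of $Y$ in the preorder.
\end{proof}

We now pass from single lines to the whole of $L_k$. For a sign vector $\sigma$ on $\Phi$, let $r_i(\sigma)$ be the dimension of the span of the roots of level less than $i$ on which $\sigma$ vanishes. Define the \emph{potential} $h(\sigma)=(h_1,\ldots,h_n)$ by
\[
h_i=(-1)^{k-1-r_i(\sigma)}\sum_{\beta\text{ of level }i}\sigma(\beta).
\]
Potentials are compared lexicographically.

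\begin{prop}\label{p:pot}
Let $u$ be consistent, and let $Y,Y'\in L_k$ be adjacent. If $\eps(Y,Y')=0$, then $\sigma_Y=\sigma_{Y'}$. If $\eps(Y,Y')=+$, then $h(\sigma_Y)>h(\sigma_{Y'})$.
\end{prop}

\begin{proof}
Put $V=Y\cap Y'$. Both sign vectors vanish on $V$. For a root $\beta\notin V$, formula~\eqref{e:chi} gives
\begin{equation}\label{e:sig}
\sigma_Y(\beta)=\chi(V,\beta)\,\eps(Y,V+\beta),\qquad
\sigma_{Y'}(\beta)=\chi(V,\beta)\,\eps(Y',V+\beta).
\end{equation}
Since $\eps$ is a preorder on the line of $V$, the first claim follows.

Let $\eps(Y,Y')=+$. Then $\eps(Y,V+\beta)\ge\eps(Y',V+\beta)$ for all $\beta\notin V$, and these two values are never both zero. The sign vectors differ on the roots of $Y\setminus V$. Let $i$ be the smallest level at which they differ, say at the root $\beta$. Their potentials agree in all positions before $i$.

We claim that $i$ is not a level of $V$. Otherwise, take a root $\gamma\in V$ of level $i$. Then $\beta-\gamma$ is a multiple of a root $\beta'$ of smaller level, and $V+\beta'=V+\beta$. By~\eqref{e:sig} the sign vectors differ at $\beta'$, a contradiction.

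Below level $i$ the sign vectors coincide, so there they vanish exactly on the roots of $V$. Hence $r_i(\sigma_Y)=r_i(\sigma_{Y'})=r$, where $r$ is the number of levels of $V$ less than $i$. By the claim and~\eqref{e:level}, $\chi(V,\gamma)=(-1)^{k-1-r}$ for every root $\gamma$ of level $i$. Therefore
\[
h_i(\sigma_Y)-h_i(\sigma_{Y'})=\sum_{\gamma\text{ of level }i}\bigl(\eps(Y,V+\gamma)-\eps(Y',V+\gamma)\bigr)>0. \qedhere
\]
\end{proof}

\section{Admissible orders and flips}\label{s4}

Let $1\le k<n$. A linear order $\rho$ on $L_k$ is \emph{admissible} if on every packet $P(X)$, $X\in L_{k+1}$, it extends the standard order or its reverse. The flats $X$ of the second kind form the \emph{inversion set} $\Inv(\rho)$.

Two admissible orders are \emph{equivalent} if they are connected by swaps of consecutive non-adjacent flats. If $P(X)$ is an interval of $\rho$, reversing this interval is a \emph{flip}. Adjacent members of $P(X)$ have sum $X$, so a flip gives an admissible order whose inversion set differs from $\Inv(\rho)$ only in $X$.

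\begin{theorem}\label{t:inv}
The map $\Inv$ is a bijection from the equivalence classes of admissible orders on $L_k$ to the consistent subsets of $L_{k+1}$. Two classes have representatives related by a flip if and only if their inversion sets differ in one element.
\end{theorem}

\begin{proof}
Let $U\subseteq L_{k+1}$, and let $u$ be its sign function. The admissible orders with inversion set $U$ are the linear orders that put $Y$ before $Y'$ whenever $\eps(Y,Y')=+$. If there is one, then $U$ is consistent by Proposition~\ref{p:lines}. If $U$ is consistent, then sorting $L_k$ by decreasing potential gives one, by Proposition~\ref{p:pot}. All these orders are the linear extensions of one poset, in which adjacent flats are comparable. Hence they form a single class.

Suppose that $U$ and $U\cup\{X\}$ are consistent, with $X\notin U$. Let $u_0$ be obtained from $u$ by putting $u_0(X)=0$. It is consistent: on a triple containing $X$, take a convex combination of the two affine functions that vanishes at $s(X)$.

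Apply Proposition~\ref{p:pot} to $u_0$. The potential is constant on $P(X)$, since $X^-$ is adjacent to all other members. It compares every other adjacent pair strictly, as prescribed by $U$. Sort $L_k$ by decreasing potential, keeping $P(X)$ together and sorting it by slope. This order has inversion set $U$ and admits the flip at $X$.
\end{proof}

\noindent\textbf{Definition.} For $0\le k<n$, the \emph{higher Bruhat order} $\B(\Phi,k)$ is the set of consistent subsets of $L_{k+1}$, ordered by the transitive closure of the \emph{steps} $U<U\cup\{X\}$ between consistent sets.
\medskip

By Theorem~\ref{t:inv}, for $k\ge1$ this is also the set of classes of admissible orders, ordered by flips that add an inversion.

\section{Extreme elements and maximal chains}\label{s5}

If $n=k+1$, then $L_{k+1}=\{\R^n\}$, and $\B(\Phi,k)$ is a two-element chain. Let $n\ge k+2$. The set $\Phi'=\Phi\cap E_{n-1}$ is a supersolvable system in $E_{n-1}$, with the same slopes. We call a flat \emph{old} if it lies in $E_{n-1}$, and \emph{new} otherwise. Let $N$ be the set of new flats of rank $k+1$.

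Fix a consistent function $u'$ on the old flats of rank $k+1$. For adjacent $X,X'\in N$ put
\[
\delta(X,X')=u'\bigl((X+X')^-\bigr)\,\sgn(s(X')-s(X)).
\]
Define a digraph $D(u')$ as follows. Its vertices are the classes of the equivalence relation on $N$ generated by $\delta(X,X')=0$. Whenever $\delta(X,X')=+$, there is an arrow from the class of $X$ to the class of $X'$.

For any digraph $D$, let $F(D)$ be the set of sign functions $w$ on its vertices such that, for every arrow $C\to C'$, we have $w(C)\ge w(C')$ and these values are not both zero.

\begin{lemma}\label{l:fiber}
The consistent extensions of $u'$ to $L_{k+1}$ are given by the elements of $F(D(u'))$. The digraph $D(u')$ has no loops and no directed cycles.
\end{lemma}

\begin{proof}
The packet of a new flat $W\in L_{k+2}$ consists of the old flat $W^-$ and of new flats. So the first claim restates Lemma~\ref{l:local}.

For the second, let $\sigma_Y$ and $\eps$ refer to $\Phi'$ and $u'$. For each covector $\sigma$ of $\Phi'$, fix a functional $\varphi_\sigma$ on $E_{n-1}$ with these signs. For $X\in N$ put
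\[
H(X)=\bigl(h(\sigma),\ \varphi_\sigma(\alpha-e_n)\bigr),\qquad \sigma=\sigma_{X^-},
\]
where $\alpha$ is a root of $X$ of level $n$. For $k=0$, omit $h$. Here $\sigma$ is a covector by Lemma~\ref{l:cov}. The choice of $\alpha$ is immaterial, since $\varphi_\sigma$ vanishes on $X^-$. It suffices to show that $\delta(X,X')=0$ implies $H(X)=H(X')$, and that $\delta(X,X')=+$ implies $H(X)>H(X')$ lexicographically.

Suppose that $X\cap X'$ is new, and take a root $\alpha$ of level $n$ in it. Then $X^-$ and $X'^-$ are adjacent, with sum $(X+X')^-$. By Lemma~\ref{l:rule}(b), $\delta(X,X')=\eps(X^-,X'^-)$. Now apply Proposition~\ref{p:pot}.

Suppose that $Y=X\cap X'$ is old. Then $X=Y+\alpha$ and $X'=Y+\alpha'$ with roots $\alpha,\alpha'$ of level $n$, and $(X+X')^-=Y+(\alpha-\alpha')$. By Lemma~\ref{l:rule}(c), $\delta(X,X')=\sigma_Y(\alpha-\alpha')$. This is the sign of the difference of the last entries of $H(X)$ and $H(X')$, and their other entries coincide.
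\end{proof}

\begin{theorem}\label{t:ext}
The poset $\B(\Phi,k)$ is graded by cardinality, with least element $\emptyset$ and greatest element $L_{k+1}$. Its Hasse diagram, the flip graph, is connected and has diameter $|L_{k+1}|$.
\end{theorem}

\begin{proof}
We use induction on $n\ge k+1$. Let $U'\in\B(\Phi',k)$ have sign function $u'$. Since $u'$ has no zeros, the vertex set of $D(u')$ is $N$. By Lemma~\ref{l:fiber}, the consistent sets with old part $U'$ are the sets $U=U'\cup S$ in which $S\subseteq N$ is closed under following arrows. The digraph is acyclic, so $S$ can be shrunk to $\emptyset$, or enlarged to $N$, one element at a time through closed sets. Thus
\begin{equation}\label{e:sand}
U'\le U\le U'\cup N .
\end{equation}
The maps $U'\mapsto U'$ and $U'\mapsto U'\cup N$ from $\B(\Phi',k)$ to $\B(\Phi,k)$ send steps to steps. So $\emptyset\le U\le L_{k+1}$ by induction.

Two elements $U_1,U_2$ are joined by a path through $\emptyset$ and by a path through $L_{k+1}$, of total length $2|L_{k+1}|$. So their distance is at most $|L_{k+1}|$. This bound is attained by the two extreme elements.
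\end{proof}

A maximal chain of $\B(\Phi,k)$ therefore adds the flats of $L_{k+1}$ one by one, and so defines a linear order on them.

\begin{theorem}\label{t:chains}
For $0\le k\le n-2$, this is a bijection from the maximal chains of $\B(\Phi,k)$ to the admissible orders on $L_{k+1}$. For $k\ge1$, the set $\B(\Phi,k+1)$ is the set of maximal chains of $\B(\Phi,k)$ modulo the replacement of one element of a chain by another.
\end{theorem}

\begin{proof}
All initial segments of a linear order $\rho$ on $L_{k+1}$ are consistent if and only if $\rho$ lists every triple by increasing or by decreasing slope. An admissible order has this property.

Conversely, suppose that $\rho$ has it, and let $W\in L_{k+2}$. For $X\prec X'$ in $P(W)\setminus\{W^-\}$, the order $\rho$ reads either $W^-,X,X'$ or $X',X,W^-$. In particular, $X$ and $X'$ are on the same side of $W^-$. By Lemma~\ref{l:greatest}, the set $P(W)\setminus\{W^-\}$ is connected under adjacency, so all its members are on the same side. Hence the same alternative holds for all pairs, and $\rho$ is admissible.

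Replacing one element of a chain swaps two consecutive flats $X,X'$. If they are not adjacent, the result is admissible. If they are adjacent and $k\ge1$, the packet $P(X+X')$ has at least three members. It then contains another adjacent pair, whose order is unchanged, so the result is not admissible. Thus the replacements generate exactly the equivalence of Section~\ref{s4}.
\end{proof}

\section{Geometric interpretation}\label{s6}

Let $Z=\sum_{\alpha\in\Phi}[-\alpha,\alpha]$ be the zonotope of $\Phi$. For $1\le k<n$, put $\pi=(f_1,\ldots,f_k)\colon\R^n\to\R^k$.

A \emph{$\pi$-induced subdivision}~\cite{BS} is a family of faces $G$ of $Z$ whose images form a polyhedral subdivision of $\pi(Z)$, and in which $\pi(G)\subseteq\pi(G')$ implies $G=G'\cap\pi^{-1}(\pi(G))$. Its maximal members are called \emph{tiles}. It is \emph{proper} if $Z$ is not a tile, and \emph{tight} if all tiles have dimension $k$. One subdivision \emph{refines} another if each of its tiles lies in a tile of the other.

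For sign functions, we write $u\le w$ if $u(X)\in\{0,w(X)\}$ for all $X$.

\begin{theorem}\label{t:geo}
Consistent functions $u$ on $L_{k+1}$ correspond bijectively to $\pi$-induced subdivisions. The tiles for $u$ are the faces of $Z$ with covectors $\sigma_Y$, $Y\in L_k$. The subdivision for $w$ refines that for $u$ if and only if $u\le w$. In particular, $\B(\Phi,k)$ is the set of tight subdivisions.
\end{theorem}

\begin{proof}
The zonotope $Z$ is the image of the cube $[-1,1]^\Phi$. Faces of the cube are indexed by sign vectors, and the preimages of faces of $Z$ are indexed by covectors. Subdivisions of $\pi(Z)$ induced from the cube are called \emph{zonotopal tilings}. Taking preimages identifies the $\pi$-induced subdivisions with the zonotopal tilings whose tiles are indexed by covectors.

A \emph{circuit} is a linear dependence $c=(c_\alpha)$ of the vectors $\pi(\alpha)$ with minimal support. A \emph{signature} assigns signs $\lambda(c)$ to circuits so that $\lambda(ac)=\sgn(a)\lambda(c)$. We use the Bohne--Dress theorem together with the dual of Las Vergnas' criterion for extensions (\cite[Theorems~2.2.13 and~7.1.8]{OM}, \cite{RGZ}), in the following form.

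\begin{quote}
Zonotopal tilings correspond bijectively to the signatures $\lambda$ with this property: on any three circuits whose joint support has nullity $2$, we have $\lambda(c)=\sgn\sum c_\alpha\omega_\alpha$ for some $\omega\in\R^\Phi$. A set $B\subset\Phi$ projecting to a basis lies in the zero set of exactly one tile. The sign of this tile at $\alpha\notin B$ is $\lambda(c_{B,\alpha})$, where $c_{B,\alpha}$ is the circuit in $B\cup\{\alpha\}$ with coefficient $1$ at $\alpha$.
\end{quote}

For a circuit $c$, put $x(c)=\sum c_\alpha\alpha\in\ker\pi$. The map $\pi$ is injective on flats of rank at most $k$. So either $x(c)=0$, or the support of $c$ is a basis of a flat $X\in L_{k+1}$ and $x(c)$ is a multiple of $v_X$. Also $x(c_{B,\alpha})=\alpha^Y$, where $Y$ is the span of $B$.

Let $u$ be consistent. Put $\lambda(c)=0$ in the first case, and $\lambda(c)=u(X)\sgn f_{k+1}(x(c))$ in the second. Take three circuits with distinct supports whose union $T$ has nullity $2$. If all $x(c)$ vanish, take $\omega=0$. Otherwise $|T|=k+2$, and $T$ spans a flat of rank $k+1$ or $k+2$. If it spans $X\in L_{k+1}$, take $\omega_\alpha=u(X)f_{k+1}(\alpha)$. If $T$ is independent, the three supports span a triple, and we take $\omega_\alpha=(pf_{k+1}+qf_{k+2})(\alpha)$. So $\lambda$ defines a zonotopal tiling. Its tiles have the sign vectors $\sigma_Y$, which are covectors by Lemma~\ref{l:cov}.

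Conversely, take a zonotopal tiling with signature $\lambda$ whose tiles are indexed by covectors. Each $Y\in L_k$ lies in the zero set of exactly one tile. On a flat $X\in L_{k+1}$ containing $Y$, the covector of this tile equals $u_Y(X)\chi(Y,\cdot)$ for some sign $u_Y(X)$.

Let $Y,Y'\in P(X)$ be adjacent. Take a basis of $Y\cap Y'$ consisting of roots, and add a root of $Y\setminus Y'$ and a root of $Y'\setminus Y$. This set supports a circuit $c$ with $x(c)\ne0$. Computing $\lambda(c)$ from each of the two tiles gives $u_Y(X)=u_{Y'}(X)$. Packets are connected under adjacency, so $u(X)=u_Y(X)$ does not depend on $Y$. Every circuit is a multiple of some $c_{B,\alpha}$, so $\lambda$ is given by $u$ as in the previous construction.

To see that $u$ is consistent, take three flats on the line of some $V\in L_{k-1}$, with sum $W$. If $W$ has rank $k+1$, then $\eps$ is transitive on them. Otherwise, a basis of $V$ consisting of roots, together with one further root from each of the three flats, is a basis of $W$. It supports three circuits spanning the pairwise sums. The corresponding $\omega$ defines a functional on $W$, which has the form $pf_{k+1}+qf_{k+2}$ on $W\cap\ker\pi$. By~\eqref{e:g}, $\eps$ is again transitive on the three flats. Proposition~\ref{p:lines} now applies.

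The claims on refinement and tightness follow from the formula for $\sigma_Y$.
\end{proof}

A flip at $X$ thus passes through a subdivision with exactly one tile of dimension $k+1$. It exchanges the lower and the upper boundary of this tile.

\section{Homotopy types}\label{s7}

Let $\Omega(\Phi,k)$ be the poset of consistent functions on $L_{k+1}$ that are not identically zero. For $k\ge1$, Theorem~\ref{t:geo} identifies it with the poset of proper $\pi$-induced subdivisions, with the coarser ones below. We order $F(D)$ in the same way as sign functions.

\begin{lemma}\label{l:contr}
If a finite digraph $D$ has no loops and no directed cycles, then $F(D)$ is contractible.
\end{lemma}

\begin{proof}
If $D$ is empty, $F(D)$ is a point. Otherwise take a vertex $C$ with no incoming arrows. If $w(C)=-$, then $w=-$ on all successors of $C$. So replacing the value $-$ at $C$ by $0$ is an order-preserving retraction of $F(D)$ that moves elements down. On its image, replacing the value $0$ at $C$ by $+$ is an order-preserving retraction that moves elements up. Both are homotopy equivalences, and the final image is isomorphic to $F(D-C)$.
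\end{proof}

\begin{theorem}\label{t:baues}
The poset $\Omega(\Phi,k)$ is homotopy equivalent to $S^{n-k-1}$.
\end{theorem}

\begin{proof}
We follow the inductive scheme of~\cite{SZ}. We use Quillen's lemma~\cite{Q}: a poset map is a homotopy equivalence if the preimages of all principal ideals, or of all principal filters, are contractible.

For $n=k+1$ the poset consists of two incomparable points. Let $n\ge k+2$, and put $\Omega=\Omega(\Phi,k)$ and $\Omega'=\Omega(\Phi',k)$. Let $\Omega_0\subset\Omega$ consist of the functions with nonzero old part, and let $r\colon\Omega_0\to\Omega'$ be the restriction.

Fix $u'\in\Omega'$. The fiber $r^{-1}(u')=F(D(u'))$ is contractible, by Lemmas~\ref{l:fiber} and~\ref{l:contr}. Let $w\in\Omega_0$ satisfy $r(w)\le u'$. Each value of $\delta$ for $r(w)$ is zero or equals the value for $u'$. So $w$ is constant on the vertices of $D(u')$ and weakly decreasing along its arrows. If $w$ is nonzero at an end of an arrow, then $w=+$ at its tail or $w=-$ at its head. Such an arrow imposes no condition on functions $u\ge w$. Hence
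\[
\{u\in r^{-1}(u'):u\ge w\}\cong F(D_0),
\]
where $D_0$ is the subgraph of $D(u')$ induced on the zeros of $w$. This poset is contractible too. By Quillen's lemma, the inclusion of $r^{-1}(u')$ into $r^{-1}(\Omega'_{\le u'})$ is a homotopy equivalence. By the same lemma, so is $r$.

By Lemma~\ref{l:greatest}, the set $N$ is connected under adjacency, so $D(0)$ has a single vertex. Thus $\Omega\setminus\Omega_0$ consists of two minimal elements $u_+$ and $u_-$, which vanish on the old flats and are constant on $N$. The elements above $u_\pm$ form a subposet $\Omega_\pm\subset\Omega_0$, which $r$ maps isomorphically onto $\Omega'$. So both inclusions $\Omega_\pm\subset\Omega_0$ are homotopy equivalences. The order complex of $\Omega$ is obtained from that of $\Omega_0$ by attaching cones over $\Omega_+$ and $\Omega_-$. It is therefore homotopy equivalent to the suspension of $\Omega'$.
\end{proof}

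The next statement is due to Rambau~\cite{Ra} for the Boolean system, and to McConville~\cite{McC} for $k=1$.

\begin{theorem}\label{t:sphere}
The proper part of $\B(\Phi,k)$ is homotopy equivalent to $S^{n-k-2}$.
\end{theorem}

\begin{proof}
We recall Rambau's suspension lemma~\cite{Ra}. Let $P,Q$ be bounded posets with $\hat0_Q\ne\hat1_Q$, and let the elements of $P$ be colored green and red so that the green ones form an ideal. Let $r\colon P\to Q$ and $i,j\colon Q\to P$ be order-preserving maps such that:
\begin{itemize}
\item $ri=rj=\mathrm{id}$, and $ir(p)\le p\le jr(p)$ for all $p\in P$;
\item $i(Q)$ is green and $j(Q)$ is red;
\item $r^{-1}(\hat0_Q)\setminus\{\hat0_P\}$ is red and $r^{-1}(\hat1_Q)\setminus\{\hat1_P\}$ is green.
\end{itemize}
Then the proper part of $P$ is homotopy equivalent to the suspension of the proper part of $Q$.

For $n=k+1$ our proper part is empty, as required. For $n\ge k+2$, take $P=\B(\Phi,k)$ and $Q=\B(\Phi',k)$. Let $r$ be the restriction, $i(U')=U'$ and $j(U')=U'\cup N$. Color a set red if it contains the greatest flat $X_0\in N$ given by Lemma~\ref{l:greatest}. The first condition is~\eqref{e:sand}, and the second is clear.

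Over $\hat0_Q$ the arrows of $D(u')$ follow $\prec$, so every nonempty closed subset of $N$ contains $X_0$. Over $\hat1_Q$ they are reversed, so the only closed subset containing $X_0$ is $N$. This is the third condition.
\end{proof}

\section{Higher Bruhat orders of types B and C}\label{s8}

We first identify the two lowest posets for any $\Phi$. By Lemma~\ref{l:cov} with $Y=0$, a consistent subset of $L_1$ is the set of roots that are negative on some chamber. Conversely, every chamber gives a consistent set, since a functional on a flat of rank $2$ has the form $pf_1+qf_2$. So $\B(\Phi,0)$ is the poset of regions, based at the chamber on which all roots are positive.

By Theorem~\ref{t:chains}, the admissible orders on $L_1$ are the minimal galleries from this chamber to the opposite one. Any two flats of rank $1$ are adjacent, so no galleries are identified. Thus $\B(\Phi,1)$ is the gallery poset of~\cite{RR,McC}.
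\medskip

\noindent\textbf{Example 2.} For the Boolean system, flats are subsets of $[n]$, and Lemma~\ref{l:rule} orders each packet lexicographically. So $\B(\Phi,k)=B(n,k)$, and $\pi(Z)$ is a cyclic zonotope.
\medskip

For the system of type $B_n$, flats of rank $k$ correspond to the parabolic subgroups of rank $k$ of the hyperoctahedral group, that is, to the conjugates of the standard ones. The preceding theorems specialize as follows.

\begin{theorem}\label{t:B}
For the Coxeter group of type $B_n$ or $C_n$, the posets $\B(\Phi,0),\ldots,\B(\Phi,n-1)$ are graded and bounded. The first is the weak order. The second consists of the reduced words of the longest element, with the Coxeter relations as flips. For $1\le k\le n-2$, the elements of $\B(\Phi,k+1)$ are the maximal chains of $\B(\Phi,k)$ modulo replacements of single elements. The inversions in $\B(\Phi,k)$ are parabolic subgroups of rank $k+1$, and inversion sets are recognized inside the parabolic subgroups of rank $k+2$.
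\end{theorem}

No restriction on the parity of $k$ appears. In particular, the maximal chains of $\B(\Phi,n-2)$ fall into exactly two classes for every $n\ge3$. In the Boolean case these two classes are the two sides of the higher Zamolodchikov equation.
\medskip

\noindent\textbf{Example 3.} In type $B_3$, the old roots are $e_1\prec e_2+e_1\prec e_2\prec e_2-e_1$. Each lies in three new flats of rank $2$. Denote these by $a_i$, $b_i$, $c_i$, $d_i$, respectively, with $i=1,2,3$ increasing with the slope. By Lemma~\ref{l:rule}, the standard order on the $13$ members of $P(\R^3)$ is generated by
\begin{gather*}
E_2<a_1<a_2<b_1<b_2<b_3<c_2<d_1<d_2<d_3,\\
a_2<a_3<b_3,\qquad b_1<c_1<c_2<c_3<d_3 .
\end{gather*}
This poset has $22$ ideals and $22$ filters, and two sets are both. So there are $42$ consistent sets, which is the number of reduced words of the longest element of $B_3$.

\section{Miscellaneous}\label{s9}

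The only irreducible supersolvable reflection arrangements are those of types $A$, $B$ and $I_2(m)$, see~\cite{RR}. For $k=1$, Theorem~\ref{t:ext} needs a reduced word that is accessible in the sense of~\cite{RR}, and Gaetz and Gao~\cite{GG} showed that this approach breaks down in type $D$. If commutations are treated as identities, however, a second Bruhat order exists in almost all types.

Let $W$ be a finite Coxeter group. A reduced word for its longest element lists the positive roots in some order. The roots of each flat of rank $2$ appear in one of two opposite orders. Given a reference word $\mathbf r_0$, let $\Inv(\mathbf r)$ be the set of flats of rank $2$ that have at least three positive roots and are ordered differently by $\mathbf r$ and $\mathbf r_0$. Commutations preserve this set, and a braid move changes it by one flat. We direct the braid moves so that $\Inv$ grows. The following is known in types $A$ and $B$~\cite{MS,SV,DKK}.

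\begin{theorem}
If $W$ is irreducible and not of type $F_4$, $H_4$ or $E_8$, then $\mathbf r_0$ can be chosen so that the digraph of commutation classes has a unique source and a unique sink. It is then the Hasse diagram of a bounded graded poset, and its diameter is the number of irreducible parabolic subgroups of rank $2$.
\end{theorem}

\begin{proof}
We use induction on the rank, rank $1$ being trivial. Consider the maximal standard parabolic subgroup $W_J$ given by
\begin{gather*}
A_{n-1}\subset A_n,\ B_n,\ D_n;\qquad D_5\subset E_6;\qquad E_6\subset E_7;\\
I_2(5)\subset H_3;\qquad A_1\subset I_2(m).
\end{gather*}
By Stembridge~\cite[Section~6]{St}, every minimal representative of a coset in $W_J\backslash W$ is fully commutative: its reduced words are related by commutations. Let $\mathbf r_0$ be the reference word of $W_J$ followed by a word for the longest minimal representative. Call a root \emph{old} if it belongs to $W_J$, and \emph{new} otherwise. In $\mathbf r_0$ the old roots come first.

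Suppose that in $\mathbf r$ some old root follows a new one. Write $\mathbf r=\mathbf r_1\mathbf r_2\,a\,\mathbf r_3$, where $\mathbf r_1$ gives only old roots, $\mathbf r_2$ is nonempty and gives only new roots, and the letter $a$ gives an old root. Then $\mathbf r_2$ is a word for a minimal representative $v$, and $va=bv$ with $b\in W_J$. Comparing lengths shows that $b$ is a simple reflection.

Let $a'$ be the last letter of $\mathbf r_2$. Both $a$ and $a'$ are right descents of $va=bv$. So $va$ has a reduced word ending in the alternating word $\cdots a'a$ of length $m$, where $m$ is the order of $aa'$. Since $v$ is fully commutative, commutations in $\mathbf r_2$ bring $\mathbf r_2a$ to such a form.

The last $m$ letters now give all positive roots of a flat $X$ of rank $2$, and only the last of these roots is old. In $\mathbf r_0$ it comes before the others. So the Coxeter relation on these letters is either a commutation or a braid move removing $X$ from $\Inv(\mathbf r)$. It decreases the number of pairs in which a new root precedes an old one.

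Repeating this, we reach a word in which all old roots come first. By induction and full commutativity, we then reach $\mathbf r_0$ without increasing $\Inv$. So the source is unique.

Reversing the order of the roots is an involution on reduced words that preserves the moves and complements $\Inv$. Hence the sink is unique too. The diameter is found as in Theorem~\ref{t:ext}.
\end{proof}

We do not know whether the theorem holds for $F_4$, $H_4$ and $E_8$. Nor do we decide whether a complete tower can be built on commutation classes in type $B$, using only irreducible parabolic subgroups as in~\cite{SV}. The tower of Theorem~\ref{t:B} keeps the commutations as flips, and it differs from the posets of symmetric cubillages in~\cite{DKK}.

\begin{thebibliography}{99}
\small
\bibitem{BKS} L.~Billera, M.~Kapranov, B.~Sturmfels, Cellular strings on polytopes, \emph{Proc. Amer. Math. Soc.} 122 (1994).
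\bibitem{BS} L.~Billera, B.~Sturmfels, Fiber polytopes, \emph{Ann. of Math.} 135 (1992).
\bibitem{BCL} S.~Billey, H.~Chau, K.~Liu, Affine higher Bruhat orders, arXiv:2610.31795.
\bibitem{BEZ} A.~Bj\"orner, P.~Edelman, G.~Ziegler, Hyperplane arrangements with a lattice of regions, \emph{Discrete Comput. Geom.} 5 (1990).
\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, G.~Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge Univ. Press, 1999.
\bibitem{DKK} V.~Danilov, A.~Karzanov, G.~Koshevoy, Higher Bruhat orders of types B and C, arXiv:2107.09462.
\bibitem{FW} S.~Felsner, H.~Weil, Sweeps, arrangements and signotopes, \emph{Discrete Appl. Math.} 109 (2001).
\bibitem{GG} C.~Gaetz, Y.~Gao, Diameters of graphs of reduced words and rank-two root subsystems, arXiv:2105.08762.
\bibitem{H} D.~Hothem, Extending higher Bruhat orders to non-longest words in $S_n$, arXiv:2105.15181.
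\bibitem{KV} M.~Kapranov, V.~Voevodsky, Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders, \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 32 (1991).
\bibitem{LMP} G.~Laplante-Anfossi, A.~Medina-Mardones, A.~Padrol, Framed polytopes and higher categories, arXiv:2510.12937.
\bibitem{Liu} G.~Liu, A zonotope and a product of two simplices with disconnected flip graphs, arXiv:1605.02366.
\bibitem{MS} Yu.~Manin, V.~Schechtman, Arrangements of hyperplanes, higher braid groups and higher Bruhat orders, \emph{Adv. Stud. Pure Math.} 17 (1989).
\bibitem{McC} T.~McConville, Gallery posets of supersolvable arrangements, FPSAC 2014, \emph{DMTCS Proc.} AT, 815--826.
\bibitem{Q} D.~Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978).
\bibitem{Ra} J.~Rambau, A suspension lemma for bounded posets, \emph{J. Combin. Theory Ser. A} 80 (1997).
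\bibitem{RR} V.~Reiner, Y.~Roichman, Diameter of graphs of reduced words and galleries, \emph{Trans. Amer. Math. Soc.} 365 (2013).
\bibitem{RGZ} J.~Richter-Gebert, G.~Ziegler, Zonotopal tilings and the Bohne--Dress theorem, \emph{Contemp. Math.} 178 (1994).
\bibitem{SV} S.~Shelley-Abrahamson, S.~Vijaykumar, Higher Bruhat orders in type B, \emph{Electron. J. Combin.} 23(3) (2016), P3.13.
\bibitem{Ste} R.~Steiner, Omega-categories and chain complexes, \emph{Homology Homotopy Appl.} 6 (2004).
\bibitem{St} J.~Stembridge, On the fully commutative elements of Coxeter groups, \emph{J. Algebraic Combin.} 5 (1996).
\bibitem{SZ} B.~Sturmfels, G.~Ziegler, Extension spaces of oriented matroids, \emph{Discrete Comput. Geom.} 10 (1993).
\bibitem{W} J.~Wellman, Higher Bruhat orders for any Weyl group, MIT UROP+ final project, 2020.
\bibitem{Z} G.~Ziegler, Higher Bruhat orders and cyclic hyperplane arrangements, \emph{Topology} 32 (1993), 259--279.
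\end{thebibliography}

\end{document}
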